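\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\NZ}{\mathrm{NZ}^*}

\begin{document}

\title{Algebraically concordant L-space knots have the same Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\^e proved in 1972 that the Fox--Milnor condition distinguishes any two knots of irreducible plane curve singularities. These knots belong to the much larger class of L-space knots, whose Alexander polynomials have alternating nonzero coefficients $\pm1$. We show that two symmetric polynomials of this form are equal whenever their product is $W(t)W(t^{-1})$ with $W$ integral. Hence the Alexander polynomial, the genus, and the knot Floer homology of an L-space knot are determined by its algebraic concordance class. We also show that every knot algebraically concordant to an L-space knot of genus $g\ge16$ has genus at least
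$$c\,(\log g/\log\log g)^2$$
with an absolute constant $c>0$. Finally, we prove that the number of unimodular zeros of odd order of the Alexander polynomial of an L-space knot tends to $\infty$ with the rank of its knot Floer homology. The existence of such zeros was established recently by Liu.
\end{abstract}

\section{Introduction and Notation.}

The oldest obstruction to the concordance of two knots is a condition on their Alexander polynomials. For general knots it is weak, and it does not even restrict the degree of one polynomial in terms of the other. This paper is about a class of polynomials with restricted coefficients for which the condition turns out to be completely rigid.

For a real Laurent polynomial $W(t)=\sum_k w_kt^k$ we write
$$\overline W(t):=W(t^{-1}),\qquad s_k(W):=\sum_{j\le k}w_j,\qquad \|W\|_p:=\Big(\sum_k|w_k|^p\Big)^{1/p}.$$
The number of nonzero coefficients of $W$ is denoted by $\NC(W)$. The symbol $\int$ stands for the mean value over the unit circle, and $M(W):=\exp\int\log|W|$ is the Mahler measure. Recall that $M(W)\le\|W\|_2$, and that $M(W)\ge1$ for nonzero $W\in\Z[t^{\pm1}]$.

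We call $W$ symmetric if $\overline W=W$. In that case $\deg W$ is the largest exponent in $W$, and $\NZ(W)$ is the number of zeros of odd order on the unit circle, that is, the number of sign changes of $W(e^{i\theta})$ in a period. The letters $c,C,C_1,C_2,\ldots$ denote positive absolute constants.

We call $W$ a \emph{staircase polynomial} if
$$W(1)=1\qquad\text{and}\qquad s_k(W)\in\{0,1\},\quad k\in\Z.$$
Equivalently, its nonzero coefficients are $1,-1,1,\ldots,-1,1$ in this order. Let $\mathcal S$ be the set of symmetric staircase polynomials. The cyclotomic polynomial of prime power order $p^a>1$ takes the value $p$ at $1$. Therefore
\begin{equation}\label{pp}
W(\zeta)\ne0\quad\text{if }W\in\Z[t^{\pm1}],\ W(1)=\pm1,\text{ and }\zeta\text{ has order }p^a.
\end{equation}

The Alexander polynomial $\Delta_K$ of a knot $K\subset S^3$ is normalized to be symmetric with $\Delta_K(1)=1$. Its degree is at most the genus $g(K)$. The knot $K$ is an \emph{L-space knot} if some positive surgery on it is a rational homology sphere $Y$ with $\operatorname{rank}\widehat{HF}(Y)=|H_1(Y;\Z)|$. Examples are the knots with positive lens space surgeries and the algebraic knots, that is, the knots of irreducible plane curve singularities \cite{Hed}. Ozsv\'ath and Szab\'o \cite{OS} proved the following.

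\begin{thm}\label{OS}
If $K$ is an L-space knot, then $\Delta_K\in\mathcal S$ and $\deg\Delta_K=g(K)$. The bigraded group $\widehat{HFK}(K)$ is determined by $\Delta_K$ and has rank $\NC(\Delta_K)$.
\end{thm}

Further restrictions on $\Delta_K$ were found in \cite{HW} and \cite{Krc}, but we do not need them.

Two knots are \emph{algebraically concordant} if their Seifert forms define the same element of Levine's group \cite{Lev}. This is implied by topological concordance, and so by smooth concordance. The only fact we use about it is the Fox--Milnor condition \cite{FM}, \cite{Lev}.

\begin{thm}\label{FM}
If $K_1$ and $K_2$ are algebraically concordant, then $\Delta_{K_1}\Delta_{K_2}=W\overline W$ for some $W\in\Z[t^{\pm1}]$ with $W(1)=1$.
\end{thm}

By examining the explicit cyclotomic factorization of their Alexander polynomials, L\^e \cite{Le} showed that this condition separates algebraic knots.

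\begin{thm}\label{Le}
Algebraically concordant algebraic knots are isotopic.
\end{thm}

It is natural to ask how much of Theorem \ref{Le} survives for larger classes of knots. Stoimenow conjectured that a concordance class contains only finitely many positive knots, and Baader, Dehornoy, and Liechti \cite{BDL} proved this by bounding the genus in terms of the signature. Hedden and Watson \cite{HW} conjectured that only finitely many L-space knots have a given knot Floer homology.

Smoothly concordant L-space knots have the same genus, since it equals the invariant $\tau$. However, $\tau$ is not an invariant of algebraic concordance, and the Alexander polynomial of an L-space knot is in general not a product of cyclotomic polynomials. To our knowledge it has remained open even whether the L-space knots in one algebraic concordance class have bounded genus.

The closest result concerns zeros on the unit circle. Culler and Dunfield \cite[Section 9]{CD} asked whether every nonconstant $\Delta\in\mathcal S$ has a simple zero there. Liu \cite[Corollary 1.4]{Liu} obtained the following statement. It shows in particular that the unknot is the only algebraically slice L-space knot.

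\begin{thm}\label{Liu}
If $K$ is a nontrivial L-space knot, then $\NZ(\Delta_K)\ge2$.
\end{thm}

There are general lower bounds for the number of unimodular zeros of a symmetric polynomial $W$ with bounded integer coefficients, due to Erd\'elyi \cite{Erd1}, \cite{Erd2}, Sahasrabudhe \cite{Sah}, and Bedert \cite{Bed2}. They grow with $|W(1)|$, so they say nothing about Alexander polynomials. Bedert \cite{Bed1} removed this dependence when all coefficients are $\pm1$, but he also points out that it cannot be removed in general. We borrow from these papers the method of multiplying by a companion polynomial with the same sign changes. For Theorem \ref{zeros} we also need Sahasrabudhe's structure theorem, in the following form given by Lemmas 3.8 and 3.9 of \cite{Erd2}.

\begin{thm}\label{structure}
For every even $\nu\ge2$ there are positive integers $q$ and $\mu$ with the following property. If $W$ is symmetric with coefficients in $\{-1,0,1\}$, $W(-1)\ne0$, and $\NZ(W)=\nu$, then $\NC((1-t^q)W)\le\mu$.
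\end{thm}

\section{New Results.}

Our main result says that the Fox--Milnor condition separates all of $\mathcal S$.

\begin{thm}\label{main}
Let $\Delta_1,\Delta_2\in\mathcal S$. Suppose that $W\in\Z[t^{\pm1}]$, $W(1)=1$, and
$$|W(t)|^2\le\Delta_1(t)\Delta_2(t),\qquad |t|=1.$$
Then $\Delta_1=\Delta_2$ and $W\overline W=\Delta_1^2$.
\end{thm}

\begin{cor}\label{knots}
Algebraically concordant L-space knots have the same Alexander polynomial, the same genus, and isomorphic knot Floer homology.
\end{cor}

An algebraic knot is determined by its Alexander polynomial \cite{Bur}, so Corollary \ref{knots} contains Theorem \ref{Le}. It also shows that the conjecture of Hedden and Watson would imply that every algebraic concordance class contains only finitely many L-space knots. We do not claim that the knots in Corollary \ref{knots} are isotopic.

Next we compare an L-space knot with an arbitrary knot. Let $\Delta\in\mathcal S$. If an irreducible factor $\pi$ of $\Delta$ is a unit multiple of $\overline\pi$, then $\pi(\pm1)\ne0$, so $\pi$ can be normalized to be symmetric with $\pi(1)=1$. Let $A_\Delta$ be the product of the distinct factors of this kind that occur in $\Delta$ with odd exponent. The factors that are not of this kind occur in conjugate pairs, and hence
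\begin{equation}\label{fact}
\Delta=A_\Delta f\overline f,\qquad f\in\Z[t],\quad f(0)\ne0,\quad f(1)=1.
\end{equation}
By Theorem \ref{main}, $A_\Delta=1$ only if $\Delta=1$.

\begin{thm}\label{degree}
If $\Delta\in\mathcal S$ and $d:=\deg A_\Delta\ge1$, then
$$\deg\Delta\le\exp\big(C\sqrt d\,\log(2d)\big).$$
\end{thm}

\begin{cor}\label{genus}
If $K$ is an L-space knot of genus $g\ge16$, then every knot algebraically concordant to $K$ has genus at least
$$c\left(\frac{\log g}{\log\log g}\right)^2.$$
\end{cor}

The bound in Theorem \ref{degree} cannot be made linear. For pairwise coprime $u,v,w$ the generating function of the semigroup generated by $uv,vw,wu$ is
$$\frac{(1-t^{uvw})^2}{(1-t^{uv})(1-t^{vw})(1-t^{wu})}.$$
Multiplying by $1-t$ and a power of $t$ gives some $\Delta\in\mathcal S$ for which $A_\Delta$ divides the denominator. With $(u,v,w)=(2k-1,2k,2k+1)$ we get $\deg\Delta\ge cd^{3/2}$.

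Our last result improves Theorem \ref{Liu}.

\begin{thm}\label{zeros}
If $\Delta_n\in\mathcal S$ and $\lim_{n\to\infty}\NC(\Delta_n)=\infty$, then
$$\lim_{n\to\infty}\NZ(\Delta_n)=\infty.$$
\end{thm}

The Levine--Tristram signature function jumps at each unimodular zero of odd order. Thus the number of its jumps for an L-space knot $K$ tends to $\infty$ with the rank of $\widehat{HFK}(K)$. We do not know whether $\NC$ can be replaced by the degree in Theorem \ref{zeros}, and we do not answer the question of Culler and Dunfield on simple zeros.

\section{Lemmas.}

Ljunggren \cite{Lju} studied factorizations of sparse polynomials by observing that $W\overline W$ determines the sum of the squares of the coefficients of $W$. Our first lemma is an analogue for partial sums. It is all that Theorem \ref{main} requires.

\begin{lem}\label{energy}
If $V$ and $W$ are real Laurent polynomials with $V(1)=W(1)=1$, then
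$$\int\frac{\operatorname{Re}(V\overline W)-1}{|1-t|^2}
=\sum_{k\in\Z}\Big(s_k(V)s_k(W)-\frac{s_k(V)+s_k(W)}2\Big).$$
The integrand extends to a trigonometric polynomial, and the sum has finitely many nonzero terms.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{energy}.}\\
Neither side changes if $V$ and $W$ are multiplied by the same power of $t$. So we may assume that both are ordinary polynomials of degree less than $n$. Then
$$V=(1-t)S+t^n,\qquad W=(1-t)T+t^n,$$
where $S:=\sum_{k=0}^{n-1}s_k(V)t^k$ and $T:=\sum_{k=0}^{n-1}s_k(W)t^k$. On the unit circle,
$$\operatorname{Re}(V\overline W)-1=|1-t|^2\operatorname{Re}(S\overline T)+\operatorname{Re}\big((1-t)t^{-n}(S+T)\big).$$
For $j\ge0$ the function $(1-\operatorname{Re}t^j)/|1-t|^2=\frac12|1+t+\cdots+t^{j-1}|^2$ has mean $j/2$. Taking the difference of the cases $j=n-k-1$ and $j=n-k$, we obtain
$$\int\frac{\operatorname{Re}((1-t)t^{k-n})}{|1-t|^2}=-\frac12,\qquad 0\le k<n.$$
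Parseval's formula for $\int S\overline T$ finishes the proof. \qed

\medskip
The argument for the next lemma is familiar from the theory of tilings of the integers, see \cite{CM}.

\begin{lem}\label{periodic}
Let $(x_k)$ be a sequence in $\{0,1\}$ with period $q$, and let $X(t):=\sum_{k=0}^{q-1}x_kt^k$. If $X(\zeta)=0$ for every $q$th root of unity $\zeta\ne1$ of prime power order, then $(x_k)$ is constant.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{periodic}.}\\
The product of the cyclotomic polynomials of the prime power orders $p^a>1$ dividing $q$ is a divisor of $X$ in $\Z[t]$, and its value at $1$ is $q$. So $q$ divides $X(1)$, and $X(1)\in\{0,q\}$. \qed

\begin{lem}\label{recurrence}
Let $P\in\Z[t]$ with $P(0)\ne0$ and $P(1)=\pm1$, and let $r$ be the degree of $(t-1)P$. A string of at least $r^2+r$ zeros and ones that satisfies the linear recurrence with characteristic polynomial $(t-1)P$ is constant.
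\end{lem}

\noindent\textbf{Proof of Lemma \ref{recurrence}.}\\
Extend the string by the recurrence to a sequence $(x_k)_{k\ge0}$. The solutions of the recurrence and their pairwise products span a shift-invariant space of dimension at most $r^2+r$. Hence $(x_k^2-x_k)$ satisfies a monic recurrence of order at most $r^2+r$, and so it vanishes identically.

Thus $(x_k)$ takes only the values $0$ and $1$. As the recurrence is reversible, $(x_k)$ has a period $q$. If $\zeta^q=1$ and $\sum_{k<q}x_k\zeta^k\ne0$, then $\zeta^{-1}$ is a zero of $(t-1)P$. By \eqref{pp} this cannot happen when $\zeta\ne1$ has prime power order. Now apply Lemma \ref{periodic}. \qed

\medskip
In Lemmas \ref{companion}--\ref{lift} we fix $\Delta\in\mathcal S$ with $A:=A_\Delta$ of degree $d\ge1$. With $f$ as in \eqref{fact} we put
$$U:=t^dAf,\qquad \ell:=\sqrt d\,\log(2d).$$
Then $U\in\Z[t]$ has degree $d+\deg\Delta$, $U(0)\ne0$, and
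\begin{equation}\label{UU}
U\overline U=A\Delta.
\end{equation}
The polynomial $t^dA$ has extreme coefficients $\pm1$ and distinct zeros $\alpha_1,\ldots,\alpha_{2d}$.

By \eqref{UU}, $A$ is a companion polynomial of $\Delta$ in the spirit of \cite{Sah} and \cite{Erd2}. We first flatten it by a positive factor. Compare \cite{TV} on polynomials with prescribed zeros and small norm.

\begin{lem}\label{companion}
There is a polynomial $h$ of degree at most $L:=100d^3$ with $h(0)=1$ and
$$\|Uh\|_2^2\le C_1\ell\,M(A).$$
Consequently $M(A)\le C_1\ell$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{companion}.}\\
Let $\beta_j$ be the complex conjugate of $\alpha_j$ if $|\alpha_j|\le1$, and let $\beta_j:=1/\alpha_j$ otherwise. Put $\rho:=1-1/(2d)$ and
$$h_0(t):=\prod_{j=1}^{2d}(1-\rho\beta_jt)^{-1/2},\qquad \sigma_0:=\frac{A|h_0|^2}{M(A)}.$$
On the unit circle $\sigma_0$ is real and continuous, and
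$$|\sigma_0|=\prod_{j=1}^{2d}\varphi_j,\qquad \varphi_j(t):=\frac{|1-\beta_jt|}{|1-\rho\beta_jt|}.$$
The identity $|1-\rho w|^2-\rho|1-w|^2=(1-\rho)(1-\rho|w|^2)$ gives $\varphi_j\le\rho^{-1/2}$. Moreover, $\varphi_j(e^{i\theta})^2$ is a fractional linear function of $\cos(\theta+\arg\beta_j)$, so the total variation of $\varphi_j$ is at most $2\rho^{-1/2}$. Since $\rho^{-d}\le2$, we have $|\sigma_0|\le2$, and the total variation of $\sigma_0$ is at most $8d$. It follows that
$$\int|\sigma_0(e^{iy}t)-\sigma_0(t)|^2\le4\cdot\frac{8dy}{2\pi},\qquad y>0.$$
We take $y=\pi/(2K)$ with a positive integer $K$. Parseval's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{dyadic}
\sum_{K\le|k|<2K}|\widehat{\sigma_0}(k)|^2\le\frac{4d}K,\qquad \sum_{K\le|k|<2K}|\widehat{\sigma_0}(k)|\le\sqrt{8d}.
\end{equation}

Let $h$ be the Taylor polynomial of $h_0$ of degree $L$. As $1-\sqrt\rho\ge1/(4d)$, we have $|h_0|\le(4d)^d$ on $|t|=\rho^{-1/2}$. Also $|h_0|\ge2^{-d}$ on $|t|=1$. By Cauchy's estimates,
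$$|h/h_0-1|\le2^d(4d)^{d+1}e^{-L/(4d)}\le e^{-20d^2},\qquad |t|=1.$$
Hence $\sigma:=A|h|^2/M(A)$ is a trigonometric polynomial of degree at most $101d^3$ with $|\sigma-\sigma_0|\le6e^{-20d^2}$. Summing \eqref{dyadic} over the powers of two $K\le101d^3$, we obtain $\|\sigma\|_1\le C_1\ell$. The coefficients of $\Delta$ have modulus at most $1$, so \eqref{UU} yields
$$\|Uh\|_2^2=M(A)\int\Delta\sigma\le C_1\ell\,M(A).$$
Finally $M(h)\ge|h(0)|=1$, and therefore $M(A)^2\le M(Uh)^2\le C_1\ell\,M(A)$. \qed

\medskip
The next proof uses a version of an inequality of Mignotte \cite{Mig}.

\begin{lem}\label{length}
We have $\|U\|_1\le\exp(C_2\ell)$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{length}.}\\
Let $|z|=1$, $r:=\lceil\sqrt d\,\rceil$, and $n:=2d+r$. Consider the $n\times n$ confluent Vandermonde matrix with columns
$$(\alpha_i^k)_{0\le k<n},\quad1\le i\le2d,\qquad \Big(\binom kjz^{k-j}\Big)_{0\le k<n},\quad0\le j<r.$$
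Its determinant has modulus $|A(z)|^r\prod_{i<j}|\alpha_i-\alpha_j|$. The product is at least $1$, because the discriminant of $t^dA$ is a nonzero integer. Hadamard's inequality gives
$$|A(z)|^r\le n^{d+r^2/2}M(A)^{n-1}.$$
Together with $M(A)\le C_1\ell$ this shows that $\log\|A\|_1\le C_2\ell$. As $U$ has integer coefficients,
$$\|U\|_1\le\|U\|_2^2=\int A\Delta\le\|A\|_1.$$
\qed

\medskip
We now show that $U$ consists of few short pieces. The first step is the gap principle for lacunary polynomials, as in Lenstra \cite{Len}.

\begin{lem}\label{clusters}
We can write $U=U_1+\cdots+U_N$ with $N\le C_3\ell$, where the $U_j\in\Z[t]$ are nonzero and have disjoint supports, the exponents of $U_j$ lie in $[p_j,p_j+D]$, and
$$0=p_1<\cdots<p_N,\qquad D\le\exp(C_4\ell).$$
\end{lem}

\noindent\textbf{Proof of Lemma \ref{clusters}.}\\
Let $G:=L+1+2d^2\log\|U\|_1$. Cut $U$ wherever two consecutive exponents differ by at least $G$. Let $U_j$ be the resulting pieces, and let $p_j$ be the least exponent of $U_j$. By Lemma \ref{length} we may take $D:=G\|U\|_1$.

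Let $\pi$ be an irreducible factor of $A$ with $\log M(\pi)>1/d$. Let $U=U'+U''$ be the splitting at one of the cuts, and let $b$ be the largest exponent of the lower part $U'$. At a zero $\alpha$ of $\pi$ we have $U'(\alpha)=-U''(\alpha)$, and so
$$|\alpha^{-b}U'(\alpha)|\le\|U\|_1\min\{1,|\alpha|^G\}.$$
The product of the zeros of $\pi$ has modulus $1$. Therefore
$$\prod_{\pi(\alpha)=0}|U'(\alpha)|\le\|U\|_1^{2d}M(\pi)^{-G}<1.$$
The left-hand side is an integer, so $\pi$ divides $U'$. This holds for every cut, and hence $\pi$ divides every $U_j$.

There are at most $d$ irreducible factors of $A$, so the product of the remaining ones has Mahler measure at most $e$. Thus $\|U_jh\|_2\ge M(U_j)\ge M(A)/e$. The polynomials $U_jh$ have disjoint supports because $G>L$. By Lemma \ref{companion},
$$Ne^{-2}M(A)^2\le\|Uh\|_2^2\le C_1\ell\,M(A),$$
and $N\le e^2C_1\ell$. \qed

\medskip
In the next lemma we use Dirichlet's theorem to introduce a second variable, as in Filaseta, Ford, and Konyagin \cite{FFK}. Lemma \ref{energy} then rules out any dependence on that variable.

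\begin{lem}\label{lift}
In the notation of Lemma \ref{clusters}, and with $r:=2d+1$, we have
$$p_N<10^N\max\{20D,\,2(r^2+r+1)\}.$$
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lift}.}\\
Suppose not. By Dirichlet's theorem there are integers $1\le a\le10^N$ and $m_1,\ldots,m_N$ such that $|ap_j/p_N-m_j|\le1/10$ for all $j$. Note that $m_1=0$ and $m_N=a$. Put $y:=p_N/a$, so that $y\ge20D$ and $y\ge2(r^2+r+1)$. Define
$$\mathbf U(t,z):=\sum_{j=1}^NU_j(t)z^{m_j},\qquad \mathbf U(t,z)\,\mathbf U(t^{-1},z^{-1})=:\sum_mV_m(t)z^m.$$
The exponents of $U_i\overline{U_j}$ are within $y/5+D\le y/4$ of $(m_i-m_j)y$. So the exponents of $V_m$ lie in
$$I_m:=[(m-\tfrac14)y,(m+\tfrac14)y],$$
and $A\Delta=\sum_mV_m$ by \eqref{UU}.

Let $k_0,\ldots,k_1$ be the integers strictly between $I_m$ and $I_{m+1}$. There are at least $r^2+r$ of them. The coefficients of
$$A\Delta=(1-t)A\sum_ks_k(\Delta)t^k$$
vanish at these exponents. This means that $s_k(\Delta)$, for $k_0-d-1\le k\le k_1+d$, satisfies the recurrence with characteristic polynomial $(t-1)t^dA$. By Lemma \ref{recurrence} it is constant in this range, so $\Delta$ has no exponents in $[k_0-d,k_1+d]$.

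Let $\Delta^{(m)}$ be the part of $\Delta$ with exponents in $I_m$. We have just seen that $\Delta=\sum_m\Delta^{(m)}$, and that the exponents of $A\Delta^{(m)}$ stay in $I_m$. Hence $V_m=A\Delta^{(m)}$ for every $m$.

Each irreducible factor of $A$ is a prime of $\Z[t^{\pm1},z^{\pm1}]$ that divides $\mathbf U(t,z)\mathbf U(t^{-1},z^{-1})$. Being symmetric, it divides $\mathbf U(t,z)$. As $A$ is squarefree,
$$\mathbf U(t,z)=A(t)\sum_mf_m(t)z^m,\qquad f_m\in\Z[t^{\pm1}].$$
Here $f_0\ne0$, $f_a\ne0$, and $\sum_mf_m(1)=U(1)=1$. Comparing the coefficients of $z^0$ gives
\begin{equation}\label{central}
\Delta^{(0)}=A\sum_mf_m\overline{f_m}.
\end{equation}

The number $\Delta^{(0)}(1)$ is a difference of two partial sums of $\Delta$, so it is at most $1$. By \eqref{central} it equals $\sum_mf_m(1)^2\ge1$. Thus $\Delta^{(0)}$ is a staircase polynomial, and $f_n(1)=1$ for some $n$. Let $W:=Af_n\overline{f_n}$. Then $W(1)=1$, and $|W|\le|\Delta^{(0)}|$ on the unit circle. Equality does not hold identically, since at least two of the $f_m$ are nonzero. Lemma \ref{energy} now gives
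$$0\le\sum_ks_k(W)(s_k(W)-1)=\int\frac{|W|^2-1}{|1-t|^2}<\int\frac{|\Delta^{(0)}|^2-1}{|1-t|^2}=0,$$
a contradiction. \qed

\section{Proof of the New Results.}

\noindent\textbf{Proof of Theorem \ref{main}.}\\
For $x,x'\in\{0,1\}$ we have $xx'-(x+x')/2=-|x-x'|/2$. Since $\overline{\Delta_2}=\Delta_2$ and the numbers $s_k(W)$ are integers, two applications of Lemma \ref{energy} yield
\begin{align*}
0\le\sum_ks_k(W)(s_k(W)-1)&=\int\frac{|W|^2-1}{|1-t|^2}\\
&\le\int\frac{\Delta_1\Delta_2-1}{|1-t|^2}=-\frac12\sum_k|s_k(\Delta_1)-s_k(\Delta_2)|\le0.
\end{align*}
So equality holds throughout. The last equality forces $\Delta_1=\Delta_2$, and the equality of the two integrals forces $|W|^2=\Delta_1\Delta_2$ on the unit circle. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{knots}.}\\
By Theorems \ref{OS} and \ref{FM}, the two Alexander polynomials satisfy the hypotheses of Theorem \ref{main}, so they are equal. The other assertions follow from Theorem \ref{OS}. \qed

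\medskip
\noindent\textbf{Proof of Theorem \ref{degree}.}\\
The degree of $U$ exceeds $\deg\Delta$ and is at most $p_N+D$. By Lemmas \ref{clusters} and \ref{lift}, $p_N+D\le\exp(C\ell)$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{genus}.}\\
Let $J$ be algebraically concordant to $K$, and let $A:=A_{\Delta_K}$. A symmetric irreducible polynomial has even exponent in any product $W\overline W$. By Theorem \ref{FM}, every irreducible factor of $A$ therefore divides $\Delta_J$, and $g(J)\ge d:=\deg A\ge1$.

If $d\ge(\log g)^2$, we are done. Otherwise $\log(2d)\le3\log\log g$, and Theorem \ref{degree} gives $\log g\le3C\sqrt d\,\log\log g$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{zeros}.}\\
As in \cite{Bed1}, we combine the structure theorem with a compactness argument, and we pass to subsequences freely. Suppose that $\NC(\Delta_n)\to\infty$ while $\NZ(\Delta_n)=\nu$ for all $n$. The constant term of a nonconstant nonnegative trigonometric polynomial exceeds its other coefficients in modulus, so $\nu\ge2$. By \eqref{pp} and Theorem \ref{structure} we may assume that
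$$(1-t^q)\Delta_n(t)=\sum_{j=1}^\mu c_jt^{\lambda_{n,j}},\qquad\lambda_{n,1}<\cdots<\lambda_{n,\mu},$$
where $q$, $\mu$, and the integers $c_j\ne0$ do not depend on $n$.

Write $\lambda_n:=(\lambda_{n,1},\ldots,\lambda_{n,\mu})$. By a diagonal argument we may assume that, for each $v\in\Z^\mu$, the sequence $v\cdot\lambda_n$ is eventually constant or tends to $\infty$ in modulus. The vectors of the first kind form a subgroup with torsion-free quotient. This subgroup therefore has a complement, with basis $u_1,\ldots,u_r$, say. Put $N_n:=(u_1\cdot\lambda_n,\ldots,u_r\cdot\lambda_n)$. Then $|m\cdot N_n|\to\infty$ for all $m\in\Z^r\setminus\{0\}$, and for large $n$
\begin{equation}\label{blocks}
(1-t^q)\Delta_n(t)=\sum_{m\in\Z^r}F_m(t)\,t^{m\cdot N_n}.
\end{equation}
Here the $F_m\in\Z[t^{\pm1}]$ do not depend on $n$, and only finitely many are nonzero.

For $\theta\notin(2\pi/q)\Z$ and $\phi\in(\mathbb R/2\pi\Z)^r$ define
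$$T(\theta,\phi):=\frac1{1-e^{iq\theta}}\sum_mF_m(e^{i\theta})e^{im\cdot\phi},$$
so that $T(\theta,\theta N_n)=\Delta_n(e^{i\theta})$. By Weyl's criterion, $\theta N_n$ becomes equidistributed in the torus as $\theta$ ranges over any fixed interval and $n\to\infty$. Hence every value $T(\theta,\phi)$ is a limit of values $\Delta_n(e^{i\theta_n})$ with $\theta_n\to\theta$. In particular $T$ is real.

We may assume that the $\nu$ sign changes of $\Delta_n$ converge. Let $\Sigma$ consist of their limits and the multiples of $2\pi/q$. If $I$ is an open interval disjoint from $\Sigma$, then
\begin{equation}\label{sign}
T\text{ does not take both signs on }I\times(\mathbb R/2\pi\Z)^r.
\end{equation}
Indeed, otherwise $\Delta_n(e^{i\theta})$ would change sign in a fixed compact subinterval of $I$ for all large $n$.

Let $\zeta=e^{i\theta_0}\ne1$ be a $q$th root of unity of prime power order. We claim that
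\begin{equation}\label{nopole}
F_m(\zeta)=0\qquad\text{for all }m.
\end{equation}
The function $\Psi(x,\phi):=xT(\theta_0+x,\phi)$ extends continuously to $x=0$, with
$$\Psi(0,\phi)=\frac iq\sum_mF_m(\zeta)e^{im\cdot\phi}.$$
If \eqref{nopole} fails, then $\varepsilon\Psi(0,\phi_0)>0$ for some $\phi_0$ and some $\varepsilon=\pm1$. So $\varepsilon\Psi(x,\phi_0)>0$ for all small $x$ of either sign. Applying \eqref{sign} on each side of $\theta_0$, we get $\varepsilon\Psi(x,\phi)\ge0$ for all small $x$ and all $\phi$. Fix a large $n$ and take $\phi=(\theta_0+x)N_n$. Then $\varepsilon x\Delta_n(\zeta e^{ix})\ge0$ for all small $x$, which forces $\Delta_n(\zeta)=0$. This contradicts \eqref{pp}, and \eqref{nopole} is proved.

For large $n$ the summands of \eqref{blocks} occupy intervals of exponents of bounded total length, separated by gaps longer than $3q$. Write $\Delta_n=\sum_ka_kt^k$. Then $a_k$ is the sum of the coefficients of \eqref{blocks} at the exponents $k,k-q,k-2q,\ldots$. Thus $(a_k)$ has period $q$ within each gap. For $\zeta$ as above, the sum of $a_k\zeta^k$ over a period is the sum of $F_m(\zeta)\zeta^{m\cdot N_n}$ over the summands to the left of the gap, and this is $0$ by \eqref{nopole}.

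The sum of $a_k$ over a period is also $0$, since otherwise $s_k(\Delta_n)$ would leave $\{0,1\}$ within two periods. So $s_k(\Delta_n)$ has period $q$ in the gap, and over a period
$$(1-\zeta)\sum s_k(\Delta_n)\zeta^k=\sum a_k\zeta^k=0.$$
By Lemma \ref{periodic}, $s_k(\Delta_n)$ is constant there, and so $a_k=0$ throughout each gap. Clearly $a_k=0$ also before the first summand and after the last one. Hence $\NC(\Delta_n)$ is bounded, a contradiction. \qed

\end{document}
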